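\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nh}{\hat N}
\newcommand{\hW}{\widehat W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}

\title{\bf On sums of tensor and fusion multiplicities:\\ a proof by wall crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Coquereaux and Zuber showed that the products $\lambda\otimes\mu$ and
$\bar\lambda\otimes\mu$ of irreducible representations of a simple Lie algebra have
the same number of irreducible summands, counted with multiplicity, and that the same
is true of fusion products at every level. Their proof goes type by type and is
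computer assisted for $E_6$. We give a short elementary proof that treats all types,
weights and levels at once. The difference of the two numbers extends to a piecewise
constant function of $\mu$. Its jump across a wall is a difference of the same kind
for a smaller root system, and so vanishes by induction. The vanishing of the column
sums of the modular $S$ matrix at complex and quaternionic representations is also
obtained without separating cases.
\end{abstract}

\section*{Introduction}

Replacing one factor of a tensor product by its conjugate usually changes the
irreducible summands, and may change the list of their multiplicities. Coquereaux and
Zuber \cite{CZ} discovered that, for simple Lie algebras and for the fusion rules of
affine algebras, it never changes the sum of the multiplicities.

Their proof first deals with the complex fundamental representations of $A_n$,
$D_{2s+1}$ and $E_6$ by inspecting their weights. The two $351$-dimensional ones of
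$E_6$ require a computer enumeration, and a further analysis at finite level. The
general case then follows because the fundamental representations generate the
representation ring. A more conceptual argument is asked for in \cite{CZ}, and again
in the review \cite{CZreview}. Finer statements have since been found for special
algebras or special weights \cite{CZsu3,PR}, but we know of no other proof of the
general result in the literature.

The proof below starts, as does that of \cite{CZ}, from the Racah--Speiser formula.
This turns the problem into that of showing that a certain sum over the weights $y$ of
$\lambda$ is unchanged by $y\mapsto-y$. The difficulty is that $-1$ need not belong to
the Weyl group. However, the component of $y$ along any one root $\alpha$ is reversed
by a reflection, and we shall see that, when a wall orthogonal to $\alpha$ is crossed,
the other components matter only through the roots orthogonal to $\alpha$. This allows
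an induction. Inductions of this shape are familiar in the theory of discrete series
constants \cite{GKM,Herb,EMR}; the connection is discussed in Sect.~\ref{sec:disc}.

Sect.~\ref{sec:results} states the four theorems of \cite{CZ}. The whole of the new
argument for the sum rules is contained in the two lemmas of Sect.~\ref{sec:signs}.
Theorems 1 and 2 are read off from them in Sect.~\ref{sec:mult}, and Theorems 3 and 4
are proved in Sect.~\ref{sec:complex} and~\ref{sec:quat}.

\section{The main results}\label{sec:results}

Let $\g$ be a finite dimensional complex simple Lie algebra, with weight lattice $P$,
dominant weights $P_+$, Weyl vector $\rho$, highest root $\theta$ and dual Coxeter
number $h^\vee$. The scalar product is normalized by $\ip\theta\theta=2$, so that
$\ip\rho\theta=h^\vee-1$. An irreducible representation is named by its highest weight
$\lambda$, its conjugate is $\bar\lambda$, and $N_{\lambda\mu}^{\ \ \nu}$ is the
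multiplicity of $\nu$ in $\lambda\otimes\mu$. The four statements of this section are
due to Coquereaux and Zuber.

\begin{theorem}
For all $\lambda,\mu\in P_+$,
\begin{equation}
\sum_{\nu\in P_+}N_{\lambda\mu}^{\ \ \nu}=\sum_{\nu\in P_+}N_{\bar\lambda\mu}^{\ \ \nu}.
\end{equation}
\end{theorem}

The integrable representations of the affine algebra $\hat\g$ at level $k$ are
labelled by $P_+^k=\{\lambda\in P_+:\ip\lambda\theta\le k\}$. Let
$\Nh_{\lambda\mu}^{\ \ \nu}$ be their fusion coefficients.

\begin{theorem}
For every level $k$ and all $\lambda,\mu\in P_+^k$,
\begin{equation}
\sum_{\nu\in P_+^k}\Nh_{\lambda\mu}^{\ \ \nu}=\sum_{\nu\in P_+^k}\Nh_{\bar\lambda\mu}^{\ \ \nu}.
\end{equation}
\end{theorem}

By the symmetry $N_{\lambda\mu}^{\ \ \nu}=N_{\bar\nu\mu}^{\ \ \bar\lambda}$, Theorem 1
can also be written
$\sum_\lambda N_{\lambda\mu}^{\ \ \nu}=\sum_\lambda N_{\lambda\mu}^{\ \ \bar\nu}$, and
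similarly for Theorem 2. Finally, let $S$ be the modular matrix at level $k$, and put
$\Sigma(\kappa)=\sum_{\nu\in P_+^k}S_{\nu\kappa}$ for $\kappa\in P_+^k$.

\begin{theorem}
If $\kappa$ is complex, that is $\kappa\neq\bar\kappa$, then $\Sigma(\kappa)=0$.
\end{theorem}

\begin{theorem}
If $\kappa$ is quaternionic, then $\Sigma(\kappa)=0$.
\end{theorem}

\section{Sums of signs. Two lemmas}\label{sec:signs}

In this section $R$ is any reduced crystallographic root system in a Euclidean space
$V$. It may be reducible or empty, and it need not span $V$. We write $R_+$ for a set
of positive roots, $\beta^\vee=2\beta/\ip\beta\beta$ for the coroots, $Q^\vee$ for the
lattice they generate, $r_\beta$ for the reflections and $W$ for the Weyl group. Fix
$h>0$ and consider the sign of the Weyl denominator,
\begin{equation}\label{eps}
\eps_R(z)=\prod_{\beta\in R_+}\sign\sin\frac{\pi\ip\beta z}{h}\ \in\{0,\pm1\},
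\qquad z\in V.
\end{equation}
It vanishes on the hyperplanes $\ip\beta z=jh$, $j\in\Z$, which we call the
\emph{mirrors} of $\beta$, and it is locally constant elsewhere. The reflections in
the mirrors generate the affine Weyl group $\hW=W\ltimes hQ^\vee$, and
\begin{equation}\label{anti}
\eps_R(wz)=\det(w)\,\eps_R(z)\qquad(w\in\hW),
\end{equation}
where $\det(w)$ is the determinant of the linear part. Indeed, a simple reflection
negates one positive root and permutes the others, and the translation by $h$ times a
simple coroot $\alpha^\vee$ multiplies $\eps_R$ by
$(-1)^{\sum_{\beta\in R_+}\ip\beta{\alpha^\vee}}=(-1)^2$.

We first compute the jump of $\eps_R$ across a mirror.

\begin{lemma}
Let $\alpha\in R_+$, and let $R'=R\cap\alpha^\perp$, with positive roots
$R_+\cap\alpha^\perp$. There is a function $c:\R\to\{0,\pm2\}$ with the following
property. If $z$ lies on no mirror of a positive root other than $\alpha$, then for
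small $t>0$
\begin{equation}\label{jump}
\eps_R(z+t\alpha)-\eps_R(z-t\alpha)=c(\ip\alpha z)\,\eps_{R'}(z).
\end{equation}
\end{lemma}

\begin{proof}
If $\ip\alpha z\notin h\Z$ there is no jump, so we put $c=0$ outside $h\Z$. Let
$\ip\alpha z=jh$ with $j\in\Z$. The factor of $\alpha$ in \eqref{eps} jumps by
$2(-1)^j$, and the other factors are nonzero and constant near $z$. Those of the roots
orthogonal to $\alpha$ give $\eps_{R'}(z)$. The remaining positive roots are not
eigenvectors of $r_\alpha$, so they fall into pairs of distinct roots
$\{\beta,\beta'\}$ with $\beta'=\eta\,r_\alpha\beta$ and $\eta=\pm1$. Since
\[
\ip{\beta'}z=\eta\,\bigl(\ip\beta z-jh\ip\beta{\alpha^\vee}\bigr),
\]
the two factors of such a pair have product $\eta\,(-1)^{j\ip\beta{\alpha^\vee}}$.
This depends on $z$ only through $j$.
\end{proof}

\begin{lemma}
Let $m:V\to\Z$ be $W$-invariant with finite support. Then for every $x\in V$
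\begin{equation}\label{key}
\sum_y m(y)\,\eps_R(x+y)=\sum_y m(y)\,\eps_R(x-y).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on the number of roots. If $R$ is empty, then $\eps_R=1$ and there is
nothing to prove. Otherwise let $D(x)$ be the left side minus the right side. Call
\emph{walls} the translates of the mirrors by the vectors $\pm y$ with $m(y)\ne0$.
They form a locally finite set of hyperplanes, off which $D$ is locally constant.

\smallskip
(i) \emph{$D$ does not jump across a wall.} Fix a point $x$ lying on exactly one of
these hyperplanes, and let $\alpha$ be the positive root normal to it. No point
$x\pm y$ with $m(y)\ne0$ lies on a mirror of another positive root. By Lemma 1, the
jump $D(x+t\alpha)-D(x-t\alpha)$ is therefore
\[
\sum_y m(y)\,c(\ip\alpha{x+y})\,\eps_{R'}(x+y)
-\sum_y m(y)\,c(\ip\alpha{x-y})\,\eps_{R'}(x-y).
\]
Replace $y$ by $r_\alpha y$ in the second sum. This turns $\ip\alpha{x-y}$ into
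$\ip\alpha{x+y}$. It changes neither $m(y)$ nor $\eps_{R'}(x-y)$, the latter because
$R'\perp\alpha$. The jump is thus
\[
\sum_y m'(y)\,\bigl(\eps_{R'}(x+y)-\eps_{R'}(x-y)\bigr),
\qquad\text{where}\quad m'(y)=m(y)\,c(\ip\alpha{x+y}).
\]
The Weyl group of $R'$ is contained in $W$ and fixes $\alpha$, so it leaves $m'$
invariant. The jump is zero by the induction hypothesis, applied to $R'$ and $m'$.

\smallskip
(ii) \emph{$D$ is constant.} A generic segment crosses the walls one at a time, so by
(i) $D$ takes a single value $D_0$ off the walls. Now at every point $z$, the value
$\eps_R(z)$ is the mean of $\eps_R$ over any small enough ball centred at $z$. This is
clear off the mirrors, and on a mirror both numbers vanish by \eqref{anti}. As a
finite linear combination of translates of $\eps_R$, the function $D$ has the same
property. Hence $D=D_0$ on the walls too.

\smallskip
(iii) \emph{The constant is zero.} For any root $\alpha$, \eqref{anti} and the
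invariance of $m$ give $D(r_\alpha x)=-D(x)$. Hence $D_0=0$.
\end{proof}

\section{Total multiplicities (classical and affine cases).\\ Proof of Theorems 1 and 2}
\label{sec:mult}

From now on $R$ is the root system of $\g$ and $\eps=\eps_R$. Let $m_\lambda(y)$ be the
multiplicity of the weight $y$ in the representation $\lambda$ of $\g$. The function
$m_\lambda$ is $W$-invariant with finite support, and
$m_{\bar\lambda}(y)=m_\lambda(-y)$. We use the Racah--Speiser formula and its affine
version, due to Kac and Walton (see \cite[Sect.~13.5 and 16.2]{DFMS}, \cite{Kac,Wa}):
\begin{align}
N_{\lambda\mu}^{\ \ \nu}&=\sum_{w\in W}\det(w)\,m_\lambda\bigl(w(\nu+\rho)-\mu-\rho\bigr),
\label{RS}\\
\Nh_{\lambda\mu}^{\ \ \nu}&=\sum_{w\in\hW}\det(w)\,m_\lambda\bigl(w(\nu+\rho)-\mu-\rho\bigr),
\qquad h=k+h^\vee. \label{KW}
\end{align}

\subsection{The classical case}

As $w$ runs over $W$ and $\nu$ over $P_+$, the point $z=w(\nu+\rho)$ runs exactly once
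over the weights that are orthogonal to no root, and
$\det(w)=\prod_{\beta\in R_+}\sign\ip\beta z$. Summing \eqref{RS} over $\nu$ therefore
gives
\begin{equation}\label{total}
\sum_\nu N_{\lambda\mu}^{\ \ \nu}
=\sum_y m_\lambda(y)\prod_{\beta\in R_+}\sign\ip\beta{\mu+\rho+y}.
\end{equation}
Choose $h$ larger than all the numbers $|\ip\beta{\mu+\rho\pm y}|$ with $\beta\in R_+$
and $m_\lambda(y)\neq0$. Then \eqref{total} and the same expression for $\bar\lambda$
are the two sides of \eqref{key}, with $m=m_\lambda$ and $x=\mu+\rho$. This proves
Theorem 1. \qed

\subsection{The affine case}\label{sec:affine}

Take $h=k+h^\vee$. The points $\nu+\rho$ with $\nu\in P_+^k$ are the weights in the
open alcove $\{z:0<\ip\beta z<h\text{ for all }\beta\in R_+\}$, on which $\eps=1$. The
group $\hW$ preserves $P$ and permutes the alcoves simply transitively. So, as $w$
runs over $\hW$ and $\nu$ over $P_+^k$, the point $z=w(\nu+\rho)$ runs exactly once
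over the weights off the mirrors, and $\det(w)=\eps(z)$ by \eqref{anti}. Summing
\eqref{KW} over $\nu$ gives
\begin{equation}
\sum_\nu\Nh_{\lambda\mu}^{\ \ \nu}=\sum_y m_\lambda(y)\,\eps(\mu+\rho+y),\qquad
\sum_\nu\Nh_{\bar\lambda\mu}^{\ \ \nu}=\sum_y m_\lambda(y)\,\eps(\mu+\rho-y).
\end{equation}
These are equal by Lemma 2, which proves Theorem 2. \qed

\section{Complex representations. Proof of Theorem 3}\label{sec:complex}

That Theorem 2 implies Theorem 3 was shown in \cite{CZ}; here is a condensed form of
the argument. The matrix $S$ is unitary, satisfies
$S_{\bar\lambda\kappa}=S_{\lambda\bar\kappa}$, and gives the fusion coefficients by the
Verlinde formula \cite{Ve},
$\Nh_{\lambda\mu}^{\ \ \nu}=\sum_\kappa S_{\lambda\kappa}S_{\mu\kappa}S^*_{\nu\kappa}/S_{0\kappa}$.
It follows that
\begin{equation}
\sum_\mu S^*_{\mu\kappa}\sum_\nu\Nh_{\lambda\mu}^{\ \ \nu}
=\frac{S_{\lambda\kappa}}{S_{0\kappa}}\,\Sigma(\kappa)^*.
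\end{equation}
By Theorem 2 the left side is unchanged when $\lambda$ is replaced by $\bar\lambda$. If
$\Sigma(\kappa)\neq0$, we get $S_{\lambda\kappa}=S_{\lambda\bar\kappa}$ for all
$\lambda$. The columns of a unitary matrix are distinct, so $\kappa=\bar\kappa$. \qed

\section{Quaternionic representations. Proof of Theorem 4}\label{sec:quat}

In \cite{CZ} a symmetry of the alcove that changes the sign of $\Sigma(\kappa)$ is
found in each type. We follow the same idea, with one translation that serves for all
types. Let $\rho^\vee$ be half the sum of the positive coroots. By a classical
criterion \cite[Ch.~VIII, \S7, no.~5, Prop.~12]{Bo}, a self-conjugate representation
$\kappa$ is quaternionic if and only if the integer $\ip\kappa{2\rho^\vee}$ is odd.

With $h=k+h^\vee$, the Kac--Peterson formula \cite[Ch.~13]{Kac} reads
\[
S_{\nu\kappa}=C\sum_{w\in W}\det(w)\,e^{-2\pi i\ip{w(\nu+\rho)}{\kappa+\rho}/h},
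\]
where $C$ depends only on $\g$ and $k$. By Sect.~\ref{sec:affine}, the points
$w(\nu+\rho)$ with $w\in W$ and $\nu\in P_+^k$ represent exactly once each class of
$P/hQ^\vee$ on which $\eps\neq0$. Hence
\begin{equation}
\Sigma(\kappa)=C\sum_{z\in P/hQ^\vee}\eps(z)\,e^{-2\pi i\ip z{\kappa+\rho}/h}.
\end{equation}
For each simple root $\alpha$ we have $\ip{\rho^\vee}\alpha=1$, so
$\ip{\rho^\vee}{\alpha^\vee}=2/\ip\alpha\alpha$ is an integer. Thus $\rho^\vee\in P$,
and we may replace $z$ by $z+h\rho^\vee$ in the sum. This multiplies $\eps(z)$ by
$\prod_{\beta\in R_+}(-1)^{\ip\beta{\rho^\vee}}=e^{2\pi i\ip\rho{\rho^\vee}}$, and the
exponential by $e^{-2\pi i\ip{\kappa+\rho}{\rho^\vee}}$. Therefore
\begin{equation}
\Sigma(\kappa)=(-1)^{\ip\kappa{2\rho^\vee}}\,\Sigma(\kappa),
\end{equation}
and $\Sigma(\kappa)=0$ when $\kappa$ is quaternionic. \qed

\section{Illustration and discussion}\label{sec:disc}

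\subsection{The case of ${\rm su}(3)$}

In $A_2$ no two roots are orthogonal, so by Lemma 1 the jump of the sign is constant
along each mirror. In the classical case this is visible in the identity
\[
\sign\bigl(ab(a+b)\bigr)=\sign a+\sign b-\sign(a+b),
\]
where $a,b$ are the Dynkin labels of $\mu+\rho+y$. The total multiplicity
\eqref{total} splits into three sums, each involving a single root $\beta$. In each of
them $y\mapsto-y$ has the same effect as $y\mapsto r_\beta y$, and so changes nothing.
No element of $W$ acts as $-1$, but each term has its own substitute for it. In higher
rank the induction of Lemma 2 finds such substitutes one reflection at a time. For
$E_6$ it passes through $E_6\supset A_5\supset A_3\supset A_1\supset\emptyset$,
although the proof never needs to identify these subsystems.

\subsection{Related work}

Formula \eqref{total} is a known consequence of \eqref{RS}; it is recorded for instance
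in \cite{FT}. Relating the two sides of a wall through the root system
$R\cap\alpha^\perp$ is the pattern of Harish-Chandra's recursion for discrete series
constants, as exploited by Goresky, Kottwitz and MacPherson \cite{GKM} and by Herb
\cite{Herb}. By an induction over the same subsystems, Ehrenborg, Morel and Readdy
\cite[Sect.~3.1]{EMR} expand the sign of a Weyl chamber over Herb's $2$-structures,
which are subsystems with components of type $A_1$ or $B_2$. In type $A$ this is the
Pfaffian identity used by de Bruijn \cite{dB}, of which the identity above is the first
nontrivial case. Since the Weyl groups of $A_1$ and $B_2$ contain $-1$, that expansion
offers a second, longer, route to Theorem 1. Related expansions for alcoves are worked
out, type by type, by Doumerc and Moriarty \cite{DM}. None of the results of these
papers is used here, and we have not seen them applied to the sum rules of \cite{CZ}.

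\subsection{Final comments}

Lemma 2 uses nothing about the weight multiplicities except their invariance under $W$
and their finite support. This generality is what makes the induction possible, since
the function $m'$ is in general not the weight multiplicity function of a
representation. It also confirms the suggestion, made in \cite[Sect.~7]{CZ} in view of
counterexamples among finite groups, that the Weyl group is responsible for the sum
rules. Like the original one, the present proof involves signs, and it does not provide
a bijection between the summands of $\lambda\otimes\mu$ and those of
$\bar\lambda\otimes\mu$.

\end{document}
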